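\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,booktabs}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmexamples}{Theorem \ref{thm:examples}}
\newtheorem*{thmgeometric}{Theorem \ref{thm:geometric}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{note}{Note}

\DeclareMathOperator{\tu}{tu}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\adj}{adj}
\newcommand{\Z}{\mathbb{Z}}

\title{Trading multi-twists for twists via torus knots}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Untwisting number, surgery description number, torus knot.}
\subjclass[2020]{57K10}

\begin{document}

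\begin{abstract}
The \emph{untwisting number} $\tu$ counts the null-homologous twists needed to untie a knot, and the \emph{surgery description number} $\sd$ counts the regions in which such twists are made. Allen, \.{I}nce, Kim, Ruppik and Turner used Kirby calculus to prove that $\tu\leq 2\sd+1$. We give a proof with no surgery diagrams: after coiling the strands along a torus knot, one twists about the two axes of the torus and changes one crossing. We also give direct Seifert matrix proofs of their algebraic version of the inequality and of their theorem that $\sd\neq\tu$ for infinitely many knots.
\end{abstract}

\maketitle

\section{Introduction}

A crossing change puts a full twist into two oppositely oriented strands of a knot. If we allow any number of strands, half of them running each way, we obtain a \emph{null-homologous twist}, an operation going back to Mathieu and Domergue \cite{MD88}. The least number of these twists that unties a knot $K$ is its \emph{untwisting number} $\tu(K)$; see \cite{Inc16,Liv21,McC21}. Nakanishi's \emph{surgery description number} $\sd(K)$ \cite{Nak05} is defined in the same way, except that a \emph{multi-twist}, consisting of any number of full twists on the same strands, costs only one move. Both invariants have algebraic versions, listed in Table \ref{table:invariants}.

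\subsection*{Results}

Allen, \.{I}nce, Kim, Ruppik and Turner \cite{AIKRT24} compared these invariants in the following three theorems. We give new proofs of all three, our main concern being the last.

\begin{theorem}\label{thm:examples}
Infinitely many knots have surgery description number $1$ and untwisting number $2$.
\end{theorem}

\begin{theorem}\label{thm:algebraic}
Every knot $K$ satisfies $\sd_a(K)\leq\tu_a(K)\leq2\sd_a(K)$.
\end{theorem}

\begin{theorem}\label{thm:geometric}
Every knot $K$ satisfies $\sd(K)\leq\tu(K)\leq2\sd(K)+1$.
\end{theorem}

In \cite{AIKRT24}, Theorem \ref{thm:geometric} is proved by two procedures of slam dunks and handle slides, one for odd multi-twists and one for even. We replace both by the sequence of torus knots
\[
T(k,1)\longrightarrow T(k,k+1)\longrightarrow T(-1,k+1).
\]
Each arrow is one twist, the two ends are unknots, and the framing changes by $k^2-(k+1)^2=-(2k+1)$. So a bundle of strands that follows this sequence acquires an arbitrary odd number of full twists. For an even number, we carry a second bundle through the same two twists and then pass one bundle through the other.

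The count of moves is that of \cite{AIKRT24}: two for each multi-twist, and one spare twist shared by the even ones, a refinement credited there to McCoy. Twisting a torus knot about its axes is classical; see, e.g., \cite{AY01}. In his account of a theorem of Ohyama \cite{Ohy94}, Livingston \cite{Liv21} showed by Kirby calculus that two opposite twists with consecutive linking numbers can change a framing by any odd integer. Re-embedding a handlebody by twists is also an established idea; see \cite{Oza16}. Our contribution is the explicit torus model, which handles both parities.

The original proofs of Theorems \ref{thm:examples} and \ref{thm:algebraic} rest on results of \.{I}nce \cite{Inc16}, Borodzik--Friedl \cite{BF15}, Feller--Lewark \cite{FL18} and McCoy \cite{McC21}. We use none of these results, although we borrow some ideas as indicated below.

\subsection*{Organization}

Section \ref{sec:algebraic} contains the definitions and the case $\sd_a=1$ of Theorem \ref{thm:algebraic}. Theorem \ref{thm:examples} is proved in Section \ref{sec:examples}. In Section \ref{sec:geometric} we prove Theorem \ref{thm:geometric} and finish Theorem \ref{thm:algebraic}. A reader interested only in Theorem \ref{thm:geometric} can go there directly after equation \eqref{eq:linking}.

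\begin{table}[ht]
\centering\small
\begin{tabular}{lll}
\toprule
Invariant & Null-homologous moves counted & Target\\
\midrule
$\tu$ & single twists & the unknot\\
$\sd$ & multi-twists & the unknot\\
$\tu_a$ & single twists & any knot with Alexander polynomial $1$\\
$\sd_a$ & multi-twists & any knot with Alexander polynomial $1$\\
\bottomrule
\end{tabular}
\medskip
\caption{Each invariant is the least number of moves that reaches the target.}
\label{table:invariants}
\end{table}

\section{Twists and algebraic invariants}\label{sec:algebraic}

\begin{definition}
Let $U\subset S^3$ bound a disk $D$, and let $m\in\Z$. The \emph{$m$-twist about $U$} is the map of $S^3\setminus U$ that cuts along $D$, makes $m$ full right-handed turns, and reglues. It is a \emph{single twist} if $m=\pm1$, and it is \emph{null-homologous} for a knot $K\subset S^3\setminus U$ if $\lk(K,U)=0$.
\end{definition}

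The resulting knot depends only on $m$ and the link $K\cup U$, and a $(-m)$-twist recovers $K$. We allow \emph{idle} twists, in which $D$ misses $K$; they can be deleted from any sequence. If the $m$-twist carries disjoint curves $a,b$ to $a',b'$, then
\begin{equation}\label{eq:linking}
\lk(a',b')=\lk(a,b)+m\lk(a,U)\lk(b,U).
\end{equation}
In particular, it adds $m\lk(a,U)^2$ to the framing of a framed curve $a$. See \cite[Chapter 9]{Rol76} for these facts.

We next record the well-known effect of a twist on the Seifert form.

\begin{lemma}\label{lem:seifert}
Suppose $\lk(K,U)=0$. Any Seifert surface for $K$ can be made disjoint from $U$ by adding tubes, which changes its symmetrized Seifert form by an orthogonal summand of determinant $\pm1$. If the new surface has Seifert form $\theta$, then the $m$-twist about $U$ carries it to a surface with Seifert form $\theta+m\,x\otimes x$, where $x=\lk(\,\cdot\,,U)$.
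\end{lemma}

\begin{proof}
Add a tube along an arc of $U$ between consecutive intersection points of opposite sign, and repeat. In a basis ending with a curve over the tube and the meridian of the tube, each step enlarges the symmetrized matrix $Q$ to
\[
\begin{pmatrix}Q&\xi&0\\ \xi^T&c&1\\0&1&0\end{pmatrix}.
\]
Clearing $\xi$ with the last row and column splits off a block of determinant $-1$. The final statement is \eqref{eq:linking}.
\end{proof}

Conversely, given a Seifert surface $F$ with form $\theta$ and any homomorphism $y\colon H_1(F)\to\Z$, we can produce the form $\theta\pm y\otimes y$ by one null-homologous single twist. Indeed, by Alexander duality $y$ is linking with a circle in $S^3\setminus F$, and we can unknot this circle by passing it through itself.

The stabilization in the next proof is from \cite{McC21}, and the choice of an odd class is from \cite{Liv21}.

\begin{proposition}\label{prop:base}
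If $\sd_a(K)=1$, then $\tu_a(K)\leq2$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:seifert}, $K$ has a Seifert form $\theta_0+m\,x\otimes x$ on a lattice $\Lambda$, where $\theta_0$ is a Seifert form with Alexander polynomial $1$. Adding a trivial tube gives the form
\[
\theta\bigl((g,a,b),(g',a',b')\bigr)=\theta_0(g,g')+m\,x(g)x(g')+ab'
\]
on $\Lambda\oplus\Z^2$. Its restriction to $L=\{(g,x(g),-mx(g)):g\in\Lambda\}$ is $\theta_0$. Hence the intersection form $\theta-\theta^T$ splits orthogonally as $L\oplus\langle\alpha,\beta\rangle$, with $\alpha\cdot\beta=\pm1$. Since $\theta(\alpha,\beta)+\theta(\beta,\alpha)$ is odd, one of $\alpha,\beta,\alpha+\beta$ has odd self-linking. We may therefore assume that $\theta(\beta,\beta)=-(2c+1)$ with $c\in\Z$.

For $j=0,1$, let $y_j$ equal $-\theta(\beta,\cdot\,)$ on $L\oplus\Z\alpha$, and put $y_j(\beta)=c+j$. Two single twists produce the form $\theta'=\theta+y_1\otimes y_1-y_0\otimes y_0$. It agrees with $\theta$ on $L$, has the same intersection form, and satisfies $\theta'(\beta,\cdot\,)=0$. So the row and column of $\beta$ in $t\theta'-\theta'^T$ each have one nonzero entry, a unit in position $\alpha$. Expanding along them gives $\det(t\theta'-\theta'^T)\doteq\det(t\theta_0-\theta_0^T)\doteq1$.
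\end{proof}

\section{An infinite family of knots with \texorpdfstring{$\sd<\tu$}{sd < tu}}\label{sec:examples}

We use the same knots as \cite{AIKRT24}, but compute a determinant modulo $5$ in place of the linking pairing of the double branched cover. The underlying obstruction is Lickorish's \cite{Lic85}; Jost and Lewark \cite{JL26} give a Seifert matrix form of it for crossing changes.

\begin{thmexamples}
The pretzel knots $K_n=P(10n+3,1,3)$, $n\geq0$, are distinct and satisfy $\sd(K_n)=1$ and $\tu(K_n)=\tu_a(K_n)=2$.
\end{thmexamples}

\begin{proof}
Up to sign, the standard genus one surface for $K_n$ has symmetrized Seifert matrix
\[
\begin{pmatrix}10n+4&1\\1&4\end{pmatrix},\qquad\text{which is congruent over $\Z$ to}\qquad\begin{pmatrix}10n+10&5\\5&4\end{pmatrix}.
\]
The determinant is $40n+15$, so the knots are distinct and their Alexander polynomials are nontrivial. Two full twists in the last band give the unknot $P(10n+3,1,-1)$. Thus $\sd(K_n)=1$ and $\tu(K_n)\leq2$.

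Now perform any null-homologous single twist on $K_n$. By Lemma \ref{lem:seifert}, the result has a symmetrized Seifert matrix $Q\pm2xx^T$, where $Q\equiv(0)\oplus R$ and $\det R\equiv\pm1$ modulo $5$. Therefore
\[
\det(Q\pm2xx^T)=\det Q\pm2x^T\adj(Q)x\equiv\pm2x_1^2\pmod5.
\]
This is $0$ or $\pm2$, and never $\pm1$. So the new knot does not have Alexander polynomial $1$, and $2\leq\tu_a(K_n)\leq\tu(K_n)$.
\end{proof}

\section{Bounding the untwisting number by the surgery description number}\label{sec:geometric}

A \emph{handcuff} $\Gamma=u\cup e\cup v\subset S^3$ consists of disjoint circles $u,v$ and an arc $e$ joining them. It is \emph{trivial} if it is isotopic to the planar handcuff. We will use the following test.
\begin{equation}\label{eq:trivial}
\text{$\Gamma$ is trivial if $u$ is unknotted and $v$ bounds a disk whose interior misses $\Gamma$.}
\end{equation}
To see this, shrink $v$ across the disk and pull it along $e$ until it is a tiny loop beside $u$.

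A regular neighborhood $H$ of $\Gamma$ is a boundary sum of solid tori with cores $u$ and $v$. Write $\tau_u,\tau_v\colon H\to H$ for the right-handed twists along their meridian disks.

\begin{lemma}\label{lem:framing}
Let $\Gamma$ be trivial, and let $f\colon H\to S^3$ be an orientation-preserving embedding. Suppose that $f(\Gamma)$ is trivial and that $f$ takes the $0$-framings of $u,v$ to the framings $m,n$. Then $f(K)$ is isotopic to $\tau_u^m\tau_v^n(K)$ for every knot $K\subset H$.
\end{lemma}

\begin{proof}
The embedding $g=f\tau_u^{-m}\tau_v^{-n}$ takes the $0$-framed longitudes of the two solid tori to $0$-framed longitudes. For a neighborhood of a trivial handcuff, one recovers $S^3$ by attaching $2$-handles along these longitudes and then a ball. This applies to both $H$ and $g(H)$, so $g$ extends to an orientation-preserving homeomorphism of $S^3$. It takes $\tau_u^m\tau_v^n(K)$ to $f(K)$.
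\end{proof}

\begin{proposition}\label{prop:three}
A null-homologous $m$-twist followed by a null-homologous single twist can be replaced by three null-homologous single twists.
\end{proposition}

\begin{proof}
Let the $m$-twist take $K$ to $J$, and let the single twist, of sign $\varepsilon$, take $J$ to $K'$. Then $K$ and $K'$ are obtained from $J$ by twists about circles $U$ and $V$, which we may isotope independently in $S^3\setminus J$. Shrink each twisting disk to a thin neighborhood of an arc through its intersections with $J$. Generic arcs are disjoint, so we may take the disks to be disjoint.

Join $U$ to $V$ by an arc missing $J$ and the interiors of the disks. This gives a trivial handcuff. Its exterior is a neighborhood $H$ of another trivial handcuff $\Gamma=u\cup e\cup v$, with the two twisting disks as meridian disks. We have
\[
K=\tau_u^{-m}(J)\subset H,\qquad K'=\tau_u^m\tau_v^\varepsilon(K).
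\]
The knot $K$ meets both disks algebraically zero times, so it is null-homologous in $H$. Hence, however $H$ is embedded, every twist about a circle outside it is null-homologous. Since $H$ can be made as thin as we like, Lemma \ref{lem:framing} reduces the proposition to the following task: \emph{use three single twists to carry $\Gamma$, with framings $(0,0)$, to a trivial handcuff with framings $(m,\varepsilon)$.}

View $S^3\subset\mathbb{C}^2$, with axes $A=\{z=0\}$ and $B=\{w=0\}$. Their complement is $T^2\times(0,1)$, with coordinates $(\arg z,\arg w)$ and \emph{height} $|w|$. By a \emph{$(p,q)$-curve} we mean the straight curve through the origin of a level torus in the direction $(p,q)$. It is the torus knot $T(p,q)$, and it links $A$ and $B$ respectively $p$ and $q$ times. The $+1$-twist about $A$ and the $-1$-twist about $B$ are represented by the maps
\[
(z,w)\mapsto(z,\,wz/|z|)\qquad\text{and}\qquad(z,w)\mapsto(z\bar w/|w|,\,w).
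\]
On every level torus these are the shears $(p,q)\mapsto(p,q+p)$ and $(p,q)\mapsto(p-q,q)$.

Fix $k\in\Z$. Let $u$ be a $(k,1)$-curve, let $v$ be a $(1,0)$-curve at a greater height, and let $e$ be the vertical segment between them over the origin. The curve $u$ is unknotted and $v$ bounds a disk lying above it, so by \eqref{eq:trivial} we may isotope $\Gamma$ to this position. The two twists fix $e$, and their effect on $u$ and $v$ is as follows, with framings computed from \eqref{eq:linking}.
\[
\begin{array}{lcccc}
\toprule
 & u & v & \text{framing of }u & \text{framing of }v\\
\midrule
\text{start} & (k,1) & (1,0) & 0 & 0\\
\text{after the $+1$-twist about }A & (k,k+1) & (1,1) & k^2 & 1\\
\text{after the $-1$-twist about }B & (-1,k+1) & (0,1) & -(2k+1) & 0\\
\bottomrule
\end{array}
\]
Now $u$ is unknotted again, and the projections of $u$ and $v$ to $T^2$ cross exactly once, at $e$.

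Change this crossing. Every crossing has two crossing circles, which change it by twists of opposite signs; use the one with sign $\varepsilon$. It links each of $u$ and $v$ once, so it adds $\varepsilon$ to both framings. Its disk contains $e$, which the twist simply turns upside down. We can now push $v$ to a level below $u$, where, being a $(0,1)$-curve, it bounds a disk lying beneath it. By \eqref{eq:trivial} the handcuff is trivial, and its framings are $(\varepsilon-2k-1,\varepsilon)$. If $m$ is even, choosing $k$ with $m=\varepsilon-2k-1$ completes the task.

If $m$ is odd, choose $k$ with $m=-(2k+1)$ and start instead with $v$ a tiny loop beside $u$. The first two twists then give a trivial handcuff with framings $(m,0)$, and the third is the $\varepsilon$-twist about a meridian of $v$.
\end{proof}

\begin{thmgeometric}
Every knot $K$ satisfies $\sd(K)\leq\tu(K)\leq2\sd(K)+1$.
\end{thmgeometric}

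\begin{proof}
A single twist is a multi-twist, so $\sd(K)\leq\tu(K)$. Take $\sd(K)$ multi-twists that untie $K$, and append one idle single twist. Apply Proposition \ref{prop:three} to the last multi-twist and the single twist after it, and continue backwards through the sequence. Each step trades one multi-twist for two more single twists, so we end with $2\sd(K)+1$ single twists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:algebraic}]
The first inequality is again immediate, as is the second when $\sd_a(K)=0$. Otherwise, take a shortest sequence of multi-twists from $K$ to a knot with Alexander polynomial $1$. By Proposition \ref{prop:base}, we may replace the last move by two single twists, possibly idle, that also end at such a knot. Now work backwards as before.
\end{proof}

\begin{note}
The last paragraph of the proof of Proposition \ref{prop:three} shows that an odd multi-twist alone costs two single twists. Similarly, one twist about $A$ takes a $(2,-1)$-curve to a $(2,1)$-curve and adds $4$ to its framing, so a $\pm4$-twist costs only one. (This is a case of the formula for surgery on cables \cite{Gor83}.) Hence $\pm2$- and $\pm8$-twists cost at most two. Since twists are reversible, Proposition \ref{prop:three} also holds with the single twist first, and any of these moves can serve in place of the idle twist. Thus $\tu(K)\leq2\sd(K)$ whenever some shortest sequence contains an $m$-twist with $m$ odd, as observed in \cite{AIKRT24}, or with $|m|\in\{2,4,8\}$. We do not settle the question, raised there, of whether $\tu(K)=2\sd(K)+1$ ever occurs.
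\end{note}

\end{document}
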